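\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On systems of vectors with an orthogonal pair among any five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $d=8^m$, $m\ge 2$, we give an explicit set of $d^{4/3}+d$ vectors in $\R^d$ with coordinates in $\{-1,0,1\}$ whose orthogonality graph has independence number exactly $4$. Hence, in the problem of Erd\H{o}s on nearly orthogonal vectors, the largest system in $\R^d$ with an orthogonal pair among any five members has size $\Omega(d^{4/3})$. The earlier lower bounds known to us are linear in $d$, and the known upper bound is $O(d^{5/3})$.
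\end{abstract}

\section{Introduction}

Denote by $\langle u,v\rangle$ the scalar product in $\R^d$. The {\it orthogonality graph} of a finite set $V$ of non-zero vectors is the graph $G=(V,E)$ with
$$
E=\{\{u,v\}:\ \langle u,v\rangle=0\}.
$$
Its {\it independence number} $\alpha(G)$ is the largest number of pairwise non-orthogonal vectors in $V$.

Erd\H{o}s asked how large $V$ can be when $\alpha(G)$ is bounded (see \cite{BLS} for the history). In other words, one has to estimate
$$
N(d,t)=\max\left\{|V|:\ V\subset\R^d\setminus\{0\},\ \text{among any $t$ vectors of $V$ two are orthogonal}\right\}.
$$
A union of $t-1$ orthogonal bases gives $N(d,t)\ge (t-1)d$, and Erd\H{o}s asked whether this is optimal. It is optimal for $t=3$, but not in general:
$$
N(d,3)=2d~~\cite{Ros},\qquad N(8,5)\ge 40~~\cite{KP},\qquad N(4,6)\ge 24~~\cite{FS}.
$$
Orthogonal sums of such examples improve the coefficient of $d$, but the growth remains linear.

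For large fixed $t$ the growth is much faster. Alon and Szegedy \cite{AS} proved by a probabilistic argument that $N(d,t)\ge d^{\,c\log t/\log\log t}$ for all sufficiently large $t$ and $d$, where $c>0$ is an absolute constant. In the other direction, Balla, Letzter and Sudakov \cite{BLS} proved that, with an absolute constant $C$,
\begin{equation}\label{upper}
N(d,t)\le (Cd)^{t/3}\qquad\text{for all } t\ge 3.
\end{equation}
The theorem of Alon and Szegedy gives no information about small $t$. In particular, we know of no published superlinear lower bound for $N(d,5)$.

We obtain such a bound from the following sequence of graphs. Let $q=2^m$, $m\ge2$, and let $\F$ be the field with $q$ elements. Put $\psi(z)=(-1)^{\Tr z}$, where $\Tr\colon\F\to\F_2$ is the trace. Index the coordinates of $\R^{q^3}$ by the triples $(a,b,c)\in\F^3$. For $P=(p_1,p_2,p_3)$ and $X=(x_1,x_2,x_3)$ in $\F^3$, define a vector $v_{P,X}\in\{-1,0,1\}^{q^3}$ by
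$$
v_{P,X}(a,b,c)=
\begin{cases}
\psi(p_3ab+x_1a+x_2b) & \text{if } c=p_2a+p_1b+x_3,\\
0 & \text{otherwise.}
\end{cases}
$$
For $T\subset\F^3$, put $V(T)=\{v_{P,X}:\ P\in T,\ X\in\F^3\}$. Finally, fix an irreducible cubic polynomial $g\in\F[z]$ and put
$$
T_q=\{(0,0,0)\}\cup\left\{\left(\frac1{g(z)},\frac z{g(z)},\frac{z^2}{g(z)}\right):\ z\in\F\right\}.
$$
Let $G_q$ be the orthogonality graph of $V(T_q)$.

\begin{theorem}\label{theo1}
For every $q=2^m$ with $m\ge2$, the graph $G_q$ has $q^4+q^3$ vertices, and
$$\alpha(G_q)=4.$$
\end{theorem}

The closest predecessor of Theorem~\ref{theo1} is Mermin's pentagram \cite{Mer}, a proof of the Kochen--Specker theorem. The $40$ vectors of Kernaghan and Peres \cite{KP} come from it. They form five orthogonal bases of $\R^8$ from which one cannot choose five pairwise non-orthogonal vectors. Saniga and L\'evay \cite{SL} observed that the pentagram corresponds to five points in general position in the projective $3$-space over $\F_2$. The use of quadratic forms in characteristic $2$ to produce orthogonal bases is also classical (see \cite{CCKS}). What is new here is a family of $q+1$ bases in dimension $q^3$ in which {\it every} five bases have the property of the pentagram. It rests on the identity of Lemma~\ref{basic}.

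Section~\ref{pre} contains the auxiliary statements and the inequality $\alpha(G_q)\ge4$. The opposite inequality is proved in Section~\ref{main}. In Section~\ref{cor} we deduce the following bounds in the problem of Erd\H{o}s.

\begin{theorem}\label{theo2}
If $d=8^m$ with $m\ge2$, then $N(d,5)\ge d^{4/3}+d$. For every $d\ge1$,
$$N(d,5)\ge \tfrac14\, d^{4/3}.$$
\end{theorem}

For instance,
$$
N(512,5)\ge 9\cdot 512,\qquad N(4096,5)\ge 17\cdot4096 .
$$

Theorem~\ref{theo2} has two immediate consequences. First, two vectors of length $1/\sqrt2$ are orthogonal exactly when the distance between them is $1$. So $\R^d$ contains at least $d^{4/3}/4$ points among any five of which some two are at unit distance. Second, let $\rho(n,K_5)$ be, as in \cite{BLS}, the least $d$ for which the vertices of some $K_5$-free graph of order $n$ can be mapped to unit vectors of $\R^d$ so that distinct non-adjacent vertices receive orthogonal vectors. Then
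$$
\rho(n,K_5)\le\left\lceil (4n)^{3/4}\right\rceil,
$$
while the lower bound of \cite{BLS} is $\Omega(n^{3/5})$.

We do not determine the order of growth of $N(d,5)$: Theorem~\ref{theo2} and (\ref{upper}) place the exponent between $4/3$ and $5/3$. Nor do we obtain a new bound for $t=4$. In Section~\ref{prop} we show that no other choice of the set $T$ raises our exponent.

\begin{proposition}\label{prop1}
If $T\subset\F^3$ and $|T|>2q+4$, then $V(T)$ contains five pairwise non-orthogonal vectors.
\end{proposition}

\section{Preliminaries and the lower bound in Theorem \ref{theo1}}\label{pre}

\subsection{Notation}

Capital letters $P,R,X,Y,Z$ denote elements of $\F^3$, and the corresponding small letters denote their coordinates. We write
$$
X\cdot P=x_1p_1+x_2p_2+x_3p_3,\qquad \pi(P)=p_1p_2p_3 .
$$
These quantities lie in $\F$, whereas $\langle u,v\rangle$ is always real.

Since $\F$ has characteristic $2$, subtraction coincides with addition, and $z\mapsto z^2$ is an additive bijection. We denote its inverse, which is also additive, by $z\mapsto\sqrt z$. We use three standard properties of $\psi$:
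$$
\psi(z+w)=\psi(z)\psi(w),\qquad \psi(z^2)=\psi(z),\qquad
\sum_{z\in\F}\psi(wz)=\begin{cases}q&\text{if } w=0,\\ 0&\text{if } w\ne0.\end{cases}
$$

Points of $\F^3$ are called {\it coplanar} if they lie in one affine plane.

\begin{lemma}\label{arc}
The set $T_q$ consists of $q+1$ points, no four of which are coplanar.
\end{lemma}

\paragraph{Proof.} The polynomial $g$ has no roots in $\F$, so the points are well defined. The point with parameter $z$ is non-zero and satisfies $p_2/p_1=z$. Hence $|T_q|=q+1$.

Consider a plane $c_0+c_1p_1+c_2p_2+c_3p_3=0$. It contains the point with parameter $z$ if and only if
$$
c_0g(z)+c_1+c_2z+c_3z^2=0 .
$$
If $c_0\ne0$, this equation has at most three roots, and the plane misses the origin. If $c_0=0$, the left side is a non-zero polynomial of degree at most two, so the plane contains the origin and at most two other points of $T_q$. The lemma is proved.

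\subsection{Scalar products}

\begin{lemma}\label{prod}
For every $P$, the $q^3$ vectors $v_{P,X}$ are pairwise orthogonal and have squared length $q^2$. If $P\ne P'$, then $\langle v_{P,X},v_{P',X'}\rangle$ equals $\pm q$ when
\begin{equation}\label{adj}
\bigl((X+X')\cdot(P+P')\bigr)^2=\pi(P+P'),
\end{equation}
and equals $0$ otherwise.
\end{lemma}

\paragraph{Proof.} Put $R=P+P'$ and $Y=X+X'$. For each pair $(a,b)$, each of the two vectors is non-zero at exactly one value of $c$. These two values coincide if and only if $r_2a+r_1b=y_3$. Therefore
\begin{equation}\label{sum}
\langle v_{P,X},v_{P',X'}\rangle=\sum_{(a,b):\ r_2a+r_1b=y_3}\psi(r_3ab+y_1a+y_2b).
\end{equation}
There are three cases.

\begin{itemize}
\item $R=0$. If $y_3\ne0$, the sum is empty. If $y_3=0$, it equals $\sum_{a,b}\psi(y_1a+y_2b)$. So the result is $q^2$ for $Y=0$ and $0$ for $Y\ne0$.

\item $r_1=r_2=0$ and $r_3\ne0$. Here (\ref{adj}) means that $y_3=0$. If $y_3\ne0$, the sum is empty. If $y_3=0$, summation over $b$ leaves only $a=y_2/r_3$, and the result is $\pm q$.

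\item $(r_1,r_2)\ne(0,0)$. Choose $(a_0,b_0)$ with $r_2a_0+r_1b_0=y_3$. The pairs in (\ref{sum}) are exactly $(a_0+r_1s,\ b_0+r_2s)$, $s\in\F$. Up to a term independent of $s$, the argument of $\psi$ equals
$$
r_1r_2r_3s^2+\bigl(r_3(r_2a_0+r_1b_0)+y_1r_1+y_2r_2\bigr)s=\pi(R)s^2+(Y\cdot R)s .
$$
Since $\psi((Y\cdot R)s)=\psi((Y\cdot R)^2s^2)$, the sum equals
$$
\pm\sum_{s\in\F}\psi\Bigl(\bigl(\pi(R)+(Y\cdot R)^2\bigr)s^2\Bigr).
$$
As $s$ runs over $\F$, so does $s^2$. Thus we get $\pm q$ if (\ref{adj}) holds and $0$ otherwise.
\end{itemize}
The lemma is proved.

\vskip+0.2cm

In particular, different pairs $(P,X)$ give different, and even non-proportional, vectors. By Lemma~\ref{arc}, the graph $G_q$ has $(q+1)q^3$ vertices.

\subsection{An independent set of size four}

Take distinct points $P_1,P_2,P_3,P_4\in T_q$ and put $X_1=0$. For $j=2,3,4$ in turn, choose $X_j$ satisfying
$$
X_j\cdot(P_i+P_j)=X_i\cdot(P_i+P_j)+\sqrt{\pi(P_i+P_j)}\qquad\text{for all } i<j .
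$$
This linear system is solvable, because by Lemma~\ref{arc} the vectors $P_i+P_j$, $i<j$, are linearly independent. By Lemma~\ref{prod}, the four vectors $v_{P_j,X_j}$ are pairwise non-orthogonal. Hence $\alpha(G_q)\ge4$.

\subsection{The five-point identity}

\begin{lemma}\label{basic}
Let $P_1,\dots,P_5\in\F^3$ and $\lambda_1,\dots,\lambda_5\in\F$ satisfy
\begin{equation}\label{dep}
\sum_{i=1}^5\lambda_i=0,\qquad \sum_{i=1}^5\lambda_iP_i=0 .
\end{equation}
Then
$$
\sum_{1\le i<j\le 5}\lambda_i^2\lambda_j^2\,\pi(P_i+P_j)=\lambda_1\lambda_2\lambda_3\lambda_5\,\det(P_1+P_5,\ P_2+P_5,\ P_3+P_5).
$$
\end{lemma}

\paragraph{Proof.} Neither the hypothesis nor the conclusion changes when all five points are translated by one vector. So we may assume that $P_5=0$.

Put
$$
B(Y,Z)=y_2y_3z_1+y_1y_3z_2+y_1y_2z_3 .
$$
This function is homogeneous quadratic in $Y$ and linear in $Z$. Expanding the products in characteristic $2$, we get
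\begin{align}
\pi(Y+Z)&=\pi(Y)+\pi(Z)+B(Y,Z)+B(Z,Y),\label{b1}\\
B(Y,Y)&=3\pi(Y)=\pi(Y),\label{b2}\\
B(Y+Y',Z)&=B(Y,Z)+B(Y',Z)+\det(Y,Y',Z).\label{b3}
\end{align}
In (\ref{b3}) the six mixed terms form the permanent of $(Y,Y',Z)$, which equals the determinant.

Denote by $\Omega$ the left side of the required identity. By (\ref{b1}),
$$
\Omega=\sum_i\lambda_i^2\pi(P_i)\sum_{j\ne i}\lambda_j^2+\sum_{i}\sum_{j\ne i}\lambda_i^2\lambda_j^2B(P_i,P_j).
$$
By (\ref{dep}), $\sum_{j\ne i}\lambda_j^2=\bigl(\sum_{j\ne i}\lambda_j\bigr)^2=\lambda_i^2$. So, by (\ref{b2}), the first sum supplies exactly the terms $j=i$ missing from the second. Put $Y_i=\lambda_iP_i$. Since $Y_5=0$, we obtain
\begin{equation}\label{omega}
\Omega=\sum_{i,j=1}^5\lambda_i^2\lambda_j^2B(P_i,P_j)=\sum_{j=1}^4\lambda_j\sum_{i=1}^4B(Y_i,Y_j).
\end{equation}

By (\ref{dep}), $Y_4=Y_1+Y_2+Y_3$. Apply (\ref{b3}) twice to $B(Y_4,Z)$. For every $Z$, this gives
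$$
\sum_{i=1}^4B(Y_i,Z)=\det(Y_1,Y_2,Z)+\det(Y_1,Y_3,Z)+\det(Y_2,Y_3,Z).
$$
Let $D=\det(Y_1,Y_2,Y_3)$. For each of $Z=Y_1,Y_2,Y_3$, two of the determinants on the right vanish and the third equals $D$. By linearity, for $Z=Y_4$ the right side equals $3D=D$. Thus every inner sum in (\ref{omega}) equals $D$, and
$$
\Omega=(\lambda_1+\lambda_2+\lambda_3+\lambda_4)D=\lambda_5D=\lambda_1\lambda_2\lambda_3\lambda_5\det(P_1,P_2,P_3).
$$
The lemma is proved.

\section{Proof of the upper bound in Theorem \ref{theo1}}\label{main}

Suppose that five distinct vertices $v_{P_i,X_i}$, $i=1,\dots,5$, of $G_q$ are pairwise non-orthogonal. By Lemma~\ref{prod}, the points $P_i\in T_q$ are distinct, and
\begin{equation}\label{ten}
\bigl((X_i+X_j)\cdot(P_i+P_j)\bigr)^2=\pi(P_i+P_j)\qquad\text{for all } i<j .
\end{equation}

Any five points of $\F^3$ are affinely dependent, so there are $\lambda_1,\dots,\lambda_5$, not all zero, satisfying (\ref{dep}). If one of them were zero, the four remaining points would be coplanar, contrary to Lemma~\ref{arc}. Hence every $\lambda_i$ is non-zero.

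We now eliminate the unknowns $X_i$ using the weights $\lambda_i\lambda_j$. (These weights are the classical self-stress of the complete graph on five points in rigidity theory.) Collecting the terms containing each $X_i$, and noting that $P_i+P_i=0$, we have
$$
\sum_{i<j}\lambda_i\lambda_j\,(X_i+X_j)\cdot(P_i+P_j)=\sum_{i=1}^5\lambda_i\,X_i\cdot\sum_{j=1}^5\lambda_j(P_i+P_j)=0,
$$
since each inner sum vanishes by (\ref{dep}). Square this equality. Squaring is additive, so (\ref{ten}) gives
$$
\sum_{i<j}\lambda_i^2\lambda_j^2\,\pi(P_i+P_j)=0 .
$$
By Lemma~\ref{basic}, it follows that
$$
\det(P_1+P_5,\ P_2+P_5,\ P_3+P_5)=0.
$$
So $P_1,P_2,P_3,P_5$ are coplanar, which contradicts Lemma~\ref{arc}.

Thus $\alpha(G_q)\le4$. Together with the results of Section~\ref{pre}, this proves Theorem~\ref{theo1}.

\section{Proof of Theorem \ref{theo2}}\label{cor}

For $d=8^m$, $m\ge2$, apply Theorem~\ref{theo1} with $q=2^m$. It gives
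$$N(d,5)\ge q^4+q^3=d^{4/3}+d.$$

Now let $d$ be arbitrary. If $d<64$, then $d^{4/3}/4<d$, and one orthogonal basis suffices. Otherwise choose $q=2^m\ge4$ with $q^3\le d<8q^3$. Place copies of $V(T_q)$ in $\lfloor d/q^3\rfloor$ pairwise orthogonal subspaces of $\R^d$. A set of pairwise non-orthogonal vectors in their union lies in a single copy, so it has at most four members. Since $\lfloor d/q^3\rfloor\ge d/(2q^3)$ and $q>d^{1/3}/2$, we obtain
$$
N(d,5)\ge\left\lfloor\frac d{q^3}\right\rfloor q^4\ge\frac{dq}2>\frac14\,d^{4/3}.
$$
Theorem~\ref{theo2} follows.

\section{Proof of Proposition \ref{prop1}}\label{prop}

Take two points of $T$. The $q+1$ planes through both of them cover $\F^3$. Since $|T|-2>2(q+1)$, one of these planes contains at least three further points of $T$. Write this plane as $\{P_0+sR+tR':\ s,t\in\F\}$, where $R$ and $R'$ are linearly independent.

The expression $\pi(sR+tR')$ is a homogeneous cubic polynomial in $s,t$. Each of its monomials is divisible by $s^2$ or by $t^2$. Hence
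$$
\pi(sR+tR')=s^2L(s,t)+t^2L'(s,t)
$$
for some linear forms $L,L'$. For each point $P=P_0+sR+tR'$, choose $X(P)\in\F^3$ with
$$
X(P)\cdot R=\sqrt{L(s,t)},\qquad X(P)\cdot R'=\sqrt{L'(s,t)} .
$$

Let $P\ne P'$ be points of the plane, and write $P+P'=\sigma R+\tau R'$. The square root is additive, so
$$
(X(P)+X(P'))\cdot(P+P')=\sigma\sqrt{L(\sigma,\tau)}+\tau\sqrt{L'(\sigma,\tau)} .
$$
The square of the right side is $\pi(P+P')$. By Lemma~\ref{prod}, the vectors $v_{P,X(P)}$ are pairwise non-orthogonal. At least five of them belong to $V(T)$, as required.

\begin{thebibliography}{9}

\bibitem{AS} N. Alon, M. Szegedy, {\it Large sets of nearly orthogonal vectors}, Graphs Combin. 15 (1999), 1--4.

\bibitem{BLS} I. Balla, S. Letzter, B. Sudakov, {\it Orthonormal representations of $H$-free graphs}, Discrete Comput. Geom. 64 (2020), 654--670; arXiv:1905.01539.

\bibitem{CCKS} A. R. Calderbank, P. J. Cameron, W. M. Kantor, J. J. Seidel, {\it $\mathbb{Z}_4$-Kerdock codes, orthogonal spreads, and extremal Euclidean line-sets}, Proc. London Math. Soc. 75 (1997), 436--480.

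\bibitem{FS} Z. F\"uredi, R. Stanley, {\it Sets of vectors with many orthogonal pairs}, Graphs Combin. 8 (1992), 391--394.

\bibitem{KP} M. Kernaghan, A. Peres, {\it Kochen--Specker theorem for eight-dimensional space}, Phys. Lett. A 198 (1995), 1--5.

\bibitem{Mer} N. D. Mermin, {\it Hidden variables and the two theorems of John Bell}, Rev. Mod. Phys. 65 (1993), 803--815.

\bibitem{Ros} M. Rosenfeld, {\it Almost orthogonal lines in $E^d$}, in: Applied Geometry and Discrete Mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 4, Amer. Math. Soc., 1991, 489--492.

\bibitem{SL} M. Saniga, P. L\'evay, {\it Mermin's pentagram as an ovoid of $PG(3,2)$}, EPL 97 (2012), 50006; arXiv:1111.5923.

\end{thebibliography}

\end{document}
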